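\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\LMod}{\Lambda\text{-}\mathrm{Mod}}
\newcommand{\LModst}{\Lambda\text{-}\underline{\mathrm{Mod}}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Abelian stable categories of hereditary rings]
{An elementary approach to abelian stable categories of left hereditary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Martsinkovsky and Zangurashvili that a left hereditary ring has an abelian stable category exactly when its injective envelope is projective. Two applications of Zorn's lemma replace the theorems of Colby--Rutter and Chase and the adjoint functor theorem. The description of these rings by blocked triangular matrices is then proved directly.
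\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All rings below are associative and unital, and they act on their modules from the left. The stable category of a ring is obtained from its module category by declaring a homomorphism to be zero when it factors through a projective. This operation usually destroys the abelian structure, but sometimes the result is again abelian.

The basic example in~\cite{MZ} is the path algebra of the equioriented quiver $A_n$, $n\geq 2$, over a field. A module is a sequence of linear maps
\[
M_1 \longrightarrow M_2 \longrightarrow \cdots \longrightarrow M_n,
\]
and it is projective exactly when all these maps are injective. The spaces $K_i=\Ker(M_i\to M_n)$ form a submodule $K$ with $M/K$ projective, so $M$ and $K$ are stably isomorphic. Since $K_n=0$, there are no nonzero maps from $K$ to a projective. Thus the stable category is equivalent to the category of modules vanishing at the last vertex, that is, to the category of representations of $A_{n-1}$.

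The main theorem of Martsinkovsky and Zangurashvili~\cite[Section~9]{MZ} explains this example. For a left hereditary ring $\Lambda$, the stable category is abelian if and only if the injective envelope $E$ of ${}_\Lambda\Lambda$ is projective. Moreover, the rings in question are the finite products of complete blocked triangular matrix rings over division rings. Our aim is to prove all of this (Theorem~\ref{main}) from textbook properties of projective and injective modules.

The harder implication is that the projectivity of $E$ is sufficient. In~\cite{MZ}, the axioms of an abelian category are verified one at a time, and cokernels come from the special adjoint functor theorem. A shorter route can be assembled from later work of Zangurashvili. If $\Lambda$ is left hereditary, left perfect and right coherent, then every module is the direct sum of a projective and a module with zero dual, and the modules with zero dual form a category equivalent to the stable one (\cite[Theorem~5.2]{Z1}, \cite[Theorem~5.2]{Z2}). When $E$ is projective, they form a Serre subcategory~\cite[Section~3]{Z3}. Both routes depend on the structure theory of Colby and Rutter~\cite[Theorem~3.2 and its proof]{CR} to know that $\Lambda$ is left perfect and right coherent. Both then depend on Chase's theorem~\cite[Theorem~3.3]{Ch} to know that products of projectives are projective.

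We keep Zangurashvili's idea of splitting off a projective summand, but obtain the splitting from direct sums of copies of $E$ instead of products. For this it suffices that $\Lambda$ be left noetherian, which follows in a few lines from considering a maximal non-finitely generated submodule of $E$. Perfectness, coherence and adjoint functors play no part. The Colby--Rutter classification is no longer an input either: it is deduced from the same noetherian property. The contribution of this paper is this shorter chain of arguments; no novelty is claimed for the individual statements.

Here is the plan. Section~\ref{Notation} lists the facts taken for granted. In Section~\ref{Envelope}, we show that $E$ is noetherian if it is projective. Section~\ref{ZeroDual} contains the splitting and the proof of sufficiency. Necessity is proved in Section~\ref{Monos}, by a condensed form of the argument in~\cite{MZ}. The rings are classified in Section~\ref{Triangular}, and the results are combined in Section~\ref{Main}.

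\section{Notation and preliminaries}\label{Notation}

\textbf{Blanket assumptions}. The ring $\Lambda$ is left hereditary, i.e., its left ideals are projective. (In Proposition~\ref{converse}, this is a conclusion rather than an assumption.) We fix an injective envelope $\Lambda\subseteq E$ of ${}_\Lambda\Lambda$.
\medskip

We write $\LMod$ for the module category, $\LModst$ for the stable category, and $\underline f$ for the stable class of a homomorphism $f$. A module $P$ is projective if and only if $\underline{1_P}=0$. In that case, the inclusion $K\to K\oplus P$ is a stable isomorphism for any module $K$.

The following standard facts are used without further comment.
\begin{itemize}
\item Over a left hereditary ring, submodules of projectives are projective and quotients of injectives are injective~\cite[Theorem~I.5.4]{CE}.
\item A submodule of an injective module $I$ has an injective envelope inside $I$, and this envelope is a direct summand of $I$~\cite[\S18]{AF}.
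\item Over a left noetherian ring, direct sums of injectives are injective. This is immediate from Baer's criterion~\cite[\S18]{AF}.
\end{itemize}

\begin{lemma}\label{split}
Let $f:M\to P$ be a homomorphism with $P$ projective. Then $M=\Ker f\oplus Q$, where $Q\simeq f(M)$ is projective. In particular, if $M$ is indecomposable, then $f$ is zero or injective.
\end{lemma}

\begin{proof}
The submodule $f(M)$ of $P$ is projective, so $M\to f(M)$ splits.
\end{proof}

\section{The injective envelope of the ring}\label{Envelope}

We start with a weak form of Albrecht's theorem~\cite{Al} that projectives over a semihereditary ring are direct sums of finitely generated modules. It has a quick direct proof.

\begin{lemma}\label{halves}
Let $P$ be a projective module.
\begin{itemize}
\item[(a)] Every element of $P$ lies in a finitely generated direct summand of $P$.
\item[(b)] If $P$ is not finitely generated, then $P=P'\oplus P''$ with neither summand finitely generated.
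\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a direct summand of a free module $F$ with basis $B$. For $X\subseteq B$, let $F_X$ be the span of $X$, and put $P_X=P\cap F_X$. This is the kernel of the map from $P$ to the free module $F/F_X$, so it is a direct summand of $P$ by Lemma~\ref{split}. It is then a direct summand of $F$, and hence of $F_X$. Thus $P_X$ is finitely generated when $X$ is finite, which proves~(a).

If $P$ is not finitely generated, we can therefore choose finite sets $\varnothing=X_0\subseteq X_1\subseteq\cdots$ such that $P_{X_{n+1}}=P_{X_n}\oplus N_n$ with $N_n\neq0$. For $X=\bigcup_n X_n$, we have $P_X=\bigoplus_n N_n$ and $P=P_X\oplus C$ for some $C$. Take $P'=\bigoplus_n N_{2n}$ and $P''=C\oplus\bigoplus_n N_{2n+1}$.
\end{proof}

\begin{proposition}\label{noetherian}
If $E$ is projective, then $E$ is a noetherian module. In particular, $\Lambda$ is left noetherian.
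\end{proposition}

\begin{proof}
By Lemma~\ref{halves}(a), some finitely generated direct summand of $E$ contains $1$, and hence the essential submodule $\Lambda$. That summand must be $E$, so $E$ is finitely generated.

Suppose that $E$ has submodules which are not finitely generated. The union of a nonempty chain of such submodules is again not finitely generated, so Zorn's lemma gives a maximal one, say $M$. Since $M$ is projective, $M=M'\oplus M''$ as in Lemma~\ref{halves}(b). Let $I\subseteq E$ be an injective envelope of $M'$. As a direct summand of $E$, it is finitely generated, so $I\neq M'$. As $M'$ is essential in $I$, we have $I\cap M''=0$. Now $I\oplus M''$ properly contains $M$, and it is not finitely generated because $M''$ is not. This contradicts the choice of $M$.
\end{proof}

\begin{remark}
The conclusion is known from the proof of~\cite[Theorem~3.2]{CR}. The case $E=\Lambda$ goes back to Osofsky~\cite{Os}, and related results appear in~\cite{Ka} and~\cite{GDW}. Dividing an infinite direct sum into infinite parts and passing to injective envelopes is a familiar device in this circle of ideas. The choice of a maximal non-finitely generated submodule is borrowed from Cohen's criterion for a commutative ring to be noetherian~\cite{Co}.
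\end{remark}

\section{Modules with zero dual and the stable category}\label{ZeroDual}

Let $\cS$ be the full subcategory of $\LMod$ formed by the modules $K$ with $\Hom(K,E)=0$. This is Lambek's torsion class~\cite{La}. When $E$ is projective, it consists of the modules with $\Hom(K,\Lambda)=0$, a class studied in~\cite{WMJ}.

\begin{proposition}\label{decomposition}
If $E$ is projective, then every module $M$ can be written as $K\oplus P$, with $K$ in $\cS$ and $P$ projective.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal set $\{U_j\}_{j\in J}$ of nonzero submodules of $M$ such that each $U_j$ embeds in $E$ and the sum $U=\sum_j U_j$ is direct. Then $U$ embeds in the direct sum $E^{(J)}$. This module is projective, and it is injective by Proposition~\ref{noetherian}. Extend the embedding to $f:M\to E^{(J)}$ and put $K=\Ker f$. Then $K\cap U=0$, and Lemma~\ref{split} gives $M=K\oplus P$ with $P$ projective.

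Suppose that $g:K\to E$ is nonzero. By Lemma~\ref{split} again, $K$ has a submodule isomorphic to $g(K)$. Since $K\cap U=0$, this submodule can be added to $\{U_j\}$, contrary to maximality. Hence $K$ is in $\cS$.
\end{proof}

\begin{corollary}\label{sufficient}
If $E$ is projective, then the quotient functor restricts to an equivalence $\cS\to\LModst$, and both categories are abelian.
\end{corollary}

\begin{proof}
The restriction is full by construction and dense by Proposition~\ref{decomposition}. A module in $\cS$ has no nonzero maps to $\Lambda\subseteq E$, hence none to a free module, and hence none to a projective. So the restriction is faithful as well.

The subcategory $\cS$ is closed under finite direct sums and quotients. Since $E$ is injective, it is also closed under submodules. It is therefore abelian.
\end{proof}

\section{A monomorphism in the stable category}\label{Monos}

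For the converse, it is enough to examine the projection $p:E\to E/\Lambda$. The argument comes from~\cite[Section~7]{MZ}; we give it in full.

\begin{proposition}\label{necessary}
If every monomorphism in $\LModst$ is a kernel, then $E$ is projective.
\end{proposition}

\begin{proof}
Maps from projectives lift along $p$. Consequently,
\begin{equation}\label{lift}
\text{if $v:X\to E/\Lambda$ and $\underline v=0$, then $v=ph$ for some $h$ with $\underline h=0$.}
\end{equation}
Suppose that $u:X\to E$ satisfies $\underline{pu}=0$. Write $pu=ph$ as in~\eqref{lift}. Then $u-h$ takes values in the projective module $\Lambda$, so $\underline u=\underline h=0$. Thus $\underline p$ is a monomorphism, and by assumption it is a kernel of $\underline f$ for some $f:E/\Lambda\to Y$.

Let $i:\Ker f\to E/\Lambda$ be the inclusion. Since $fi=0$, we have $\underline i=\underline{ps}$ for some $s:\Ker f\to E$. Applying~\eqref{lift} to $i-ps$, we may change $s$ so that $i=ps$. Then $s$ is injective and its image meets $\Ker p=\Lambda$ trivially. Since $\Lambda$ is essential in $E$, we get $\Ker f=0$.

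The module $E/\Lambda$ is injective, so $f$ has a left inverse. Hence $\underline{fp}=0$ gives $\underline p=0$. As $\underline p$ is a monomorphism, $\underline{1_E}=0$, i.e., $E$ is projective.
\end{proof}

\section{Blocked triangular matrix rings}\label{Triangular}

Let $D$ be a division ring, and divide $\{1,\dots,n\}$ into $k$ nonempty consecutive blocks. The associated \emph{complete blocked triangular matrix ring} consists of all $n\times n$ matrices over $D$ whose $(a,b)$ entry is zero whenever $a$ lies in a later block than $b$. Equivalently, it consists of the linear transformations of the column space $V=D^n$ that preserve the chain
\[
0=V_0\subset V_1\subset\cdots\subset V_k=V,
\]
where $V_i$ is the set of columns supported in the first $i$ blocks. Propositions~\ref{structure} and~\ref{converse} below reprove the classification of Colby and Rutter~\cite[Theorem~3.2]{CR}; see also Harada~\cite{Ha} for semiprimary rings.

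\begin{lemma}\label{uniserial}
Suppose that $E$ is projective, and let $I$ and $I'$ be indecomposable direct summands of $E$.
\begin{itemize}
\item[(a)] Every nonzero map $I\to I'$ is an isomorphism. In particular, $\End I$ is a division ring.
\item[(b)] The submodules of $I$ are totally ordered by inclusion.
\item[(c)] $dU=U$ for every submodule $U\subseteq I$ and every nonzero $d\in\End I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a map is a monomorphism by Lemma~\ref{split}. It splits because $I$ is injective, and so it is onto.
\smallskip

Before proving (b) and (c), observe that for a submodule $W\subseteq I$ and a nonzero $d\in\End I$,
\begin{equation}\label{rigid}
dW\subseteq W \quad\Longrightarrow\quad dW=W.
\end{equation}
Indeed, the chain $W\subseteq d^{-1}W\subseteq d^{-2}W\subseteq\cdots$ stabilizes by Proposition~\ref{noetherian}, and we apply $d^{m+1}$ to an equality $d^{-m}W=d^{-m-1}W$.
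\smallskip

(b) Let $U$ and $U'$ be nonzero submodules of $I$. Since $W=U+U'$ is projective, the addition map $U\oplus U'\to W$ splits. So there is a nonzero map from $W$ to one of the two submodules, say to $U$. Extend it to $d\in\End I$. Then $dW\subseteq U\subseteq W$, and~\eqref{rigid} gives $U=W\supseteq U'$.
\smallskip

(c) By (b), either $dU\subseteq U$ or $d^{-1}U\subseteq U$. Now use~\eqref{rigid}.
\end{proof}

\begin{proposition}\label{structure}
If $E$ is projective, then $\Lambda$ is isomorphic to a finite product of complete blocked triangular matrix rings over division rings.
\end{proposition}

\begin{proof}
By Proposition~\ref{noetherian}, both $\Lambda$ and $E$ are finite direct sums of indecomposable modules. Write $\Lambda=P_1\oplus\cdots\oplus P_n$ in this way, and let $I_1,\dots,I_r$ represent the distinct isomorphism classes in such a decomposition of $E$. Put $D_t=\End I_t$.

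Each $P_a$ has a nonzero map to some $I_{t(a)}$, and this map is injective by Lemma~\ref{split}. We identify $P_a$ with its image. A nonzero map $P_a\to P_b$ extends to a map $d:I_{t(a)}\to I_{t(b)}$. By Lemma~\ref{uniserial}(a), we have $t(a)=t(b)$, and $d$ is unique. By Lemma~\ref{uniserial}(c), $P_a=dP_a\subseteq P_b$. Conversely, if $t(a)=t(b)$ and $P_a\subseteq P_b$, then (c) shows that every $d\in D_{t(a)}$ maps $P_a$ into $P_b$. Thus restriction gives identifications
\[
\Hom(P_a,P_b)=
\begin{cases}
D_{t(a)} & \text{if $t(a)=t(b)$ and $P_a\subseteq P_b$,}\\
0 & \text{otherwise,}
\end{cases}
\]
which are compatible with addition and composition.

Using Lemma~\ref{uniserial}(b), number the $P_a$ so that those with the same $t(a)$ are consecutive and form a weakly increasing chain. The ring $\Lambda\simeq(\End{}_\Lambda\Lambda)^{\mathrm{op}}$ is the ring of matrices with $(a,b)$ entry in $\Hom(P_a,P_b)$, the entries being composed from left to right. By the displayed formula, this is a product of complete blocked triangular matrix rings over the $D_t^{\mathrm{op}}$. Two indices $a,b$ share a block when $t(a)=t(b)$ and $P_a=P_b$.
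\end{proof}

\begin{proposition}\label{converse}
Let $\Lambda$ be a finite product of complete blocked triangular matrix rings over division rings. Then $\Lambda$ is left hereditary and $E$ is projective.
\end{proposition}

\begin{proof}
Both properties can be checked factor by factor, so assume that there is one factor, with $D$, $V$ and $V_i$ as above. The columns of $\Lambda$ in the $i$th block are copies of $V_i$. Hence every $V_i$ is projective, and $\Lambda\subseteq V^n$.

If $v\in V_i\setminus V_{i-1}$, then $\Lambda v=V_i$. So the $V_i$ are the only submodules of $V$. For a submodule $L\subseteq V^m$, the image $L'$ of $L$ in the last factor is therefore projective, and $L\simeq(L\cap V^{m-1})\oplus L'$. By induction on $m$, the module $L$ is projective. In particular, $\Lambda$ is left hereditary.

The matrix units $e_{11},\dots,e_{1n}$ all belong to $\Lambda$. For any module $M$, restricting to $e_{11}M$ and taking the first coordinate gives a natural isomorphism
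\begin{equation}\label{coinduced}
\Hom_\Lambda(M,V)\simeq\Hom_D(e_{11}M,D).
\end{equation}
Its inverse sends $\varphi$ to the map $x\mapsto(\varphi(e_{1a}x))_{a=1}^n$, which is $\Lambda$-linear because $e_{1a}\lambda=\sum_b\lambda_{ab}e_{1b}$. The right-hand side of~\eqref{coinduced} is exact in $M$, so $V$ is injective. Hence $E$ is isomorphic to a direct summand of the projective module $V^n$.
\end{proof}

\begin{remark}
For a single factor, the embeddings $V\hookrightarrow E\hookrightarrow V^n$ and~\eqref{coinduced} show that $\cS$ consists of the modules annihilated by $e_{11}$. By Corollary~\ref{sufficient}, the stable category is equivalent to the category of modules over $\Lambda/\Lambda e_{11}\Lambda$. This ring is obtained by deleting the first block row and block column. Blocks of size one give the example in the introduction.
\end{remark}

\section{Main theorem}\label{Main}

It remains to put the pieces together.

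\begin{theorem}[Martsinkovsky--Zangurashvili]\label{main}
For a left hereditary ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\LModst$ is abelian;
\item the injective envelope of ${}_\Lambda\Lambda$ is projective;
\item $\Lambda$ is isomorphic to a finite direct product of complete blocked triangular matrix rings over division rings.
\end{enumerate}
Moreover, every ring as in \textup{(3)} is left hereditary.
\end{theorem}

\begin{proof}
Every monomorphism in an abelian category is a kernel, so (1) $\Rightarrow$ (2) follows from Proposition~\ref{necessary}. The implication (2) $\Rightarrow$ (1) is Corollary~\ref{sufficient}, and (2) $\Rightarrow$ (3) is Proposition~\ref{structure}. Proposition~\ref{converse} gives (3) $\Rightarrow$ (2) and the final assertion.
\end{proof}

\end{document}
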